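\documentclass[11pt]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[square]{natbib}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,float,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Vc}[1]{\V\text{-}\mathsf{#1}}
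\newcommand{\ftC}{\mathsf{C}}
\newcommand{\ftV}{\mathsf{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\pw}{\mathbin{\pitchfork}}
\newcommand{\downc}{\mathord{\downarrow}}
\newcommand{\upc}{\mathord{\uparrow}}
\newcommand{\modto}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\circ$\hfil}}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CoAlg}{CoAlg}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Stone-type dualities for quantale-enriched distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We introduce distributive lattices enriched in a quantale $\V$ and prove that
  the uniformly complete ones form a category dually equivalent to the category
  of $\V$-enriched Priestley spaces. The theorem holds for a class of quantales
  which contains all finite value quantales and those describing metric, bounded
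  metric, ultrametric and probabilistic metric spaces. In all these cases we also
  obtain enriched versions of the dualities of Stone, Halmos and Esakia, and of
  the duality for lattices with an operator; for $\V=\two$ these are the classical
  results. This carries out a programme proposed by Hofmann and Nora. For compact
  quantales without non-trivial idempotents, our axioms reduce to Cauchy
  completeness and one distributive law between finite weighted limits and
  colimits.
\end{abstract}

\section{Introduction}

The dual equivalences
\[
  \mathsf{BooSp}\sim\mathsf{BA}^{\op}
  \qquad\text{and}\qquad
  \mathsf{Priest}\sim\mathsf{DL}^{\op}
\]
of \citep{Sto36} and \citep{Pri70} make two assertions each. A space can be
recovered from its lattice of two-valued functions, and the lattices arising this
way are singled out by axioms which do not mention any space. Both results extend
from functions to relations \citep{Hal56,CLP91}, and together with the duality for
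lattices with an operator and the duality of \citep{Esa74} they form a network of
closely related equivalences.

Since \citep{Law73}, ordered sets and metric spaces are understood as categories
enriched in a quantale $\V$. \citet{HN18,HN23} proposed to rebuild the whole
network at this level of generality. On the topological side they consider
\emph{$\V$-enriched Priestley spaces}: $\V$-categories $X$ with a compatible
compact Hausdorff topology and enough continuous $\V$-functors
$X\longrightarrow\V^{\op}$. These functors form a $\V$-category $\ftC X$. The
algebraic side was expected to consist of $\V$-categories in which finite weighted
limits and colimits exist and are related by a distributivity condition, yet to be
found. The following is known.
\begin{itemize}
\item For $\V=[0,1]$ with the multiplication or the \L{}ukasiewicz tensor, $\ftC$
  is a full embedding of a category of continuous distributors into the dual of
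  the category of finitely cocomplete $\V$-categories \citep[Theorem~9.10]{HN18}.
\item For the \L{}ukasiewicz tensor, functions correspond to those morphisms which
  also preserve finite weighted limits \citep[Section~3]{HN23}. The proof depends
  on the involution $u\mapsto 1-u$.
\item Every separated metric compact Hausdorff space is Priestley, and the dual of
  the category of these spaces is a variety \citep{AH26}. This is shown by
  exhibiting a regular injective regular cogenerator.
\end{itemize}
These results concern particular quantales, and they do not say \emph{which}
$\V$-categories have the form $\ftC X$. Close to the latter question is the
description in \citep{Ben13} of the sets of non-expansive functions, for symmetric
metrics, inside a given algebra of continuous functions. For finite $\V$, the
theory of natural dualities \citep{CD98} applies to the quasivariety generated by
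$\V$; see \citep{Poi23,AP25} for the related case of positive MV-algebras.

In this paper we define \emph{distributive $\V$-lattices} and establish the
equivalences of Figure~\ref{fig:web}.

\begin{figure}[H]
  \centering\small
  \begin{tikzcd}[cells={nodes={draw=black}}]
    \Vc{BooSp}\sim\Vc{BA}^{\op} & \CoAlg(\ftV)\sim\Vc{DLO}^{\op}\\
    \Vc{Priest}\sim\Vc{DL}^{\op}\ar[u]\ar[ur]\ar[r]\ar[d]
    & \Vc{PriestDist}\sim\Vc{FinSup}_{\mathrm{DL}}^{\op}\ar[u]\ar[d]\\
    \Vc{Esa}\sim\Vc{HA}^{\op}
    & \Vc{EsaDist}\sim\Vc{FinSup}_{\mathrm{HA}}^{\op}
  \end{tikzcd}
  \caption{Enriched Stone-type dualities}
  \label{fig:web}
\end{figure}

Each category on the algebraic side is defined in terms of the $\V$-category
structure alone, and for $\V=\two$ it is the classical one. We work with the
\emph{admissible} quantales of Section~\ref{sec:quantales}; for the Boolean and the
Esakia dualities we ask in addition that $\V$ be totally disconnected or
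path-connected. All six equivalences hold for every finite value quantale, and for
the quantales describing metric, bounded metric, ultrametric and probabilistic
metric spaces. In the last four cases \emph{every} separated $\V$-categorical
compact Hausdorff space is Priestley (Theorem~\ref{thm:urysohn}). Some restriction
on $\V$ beyond complete distributivity and continuity of the tensor is unavoidable
(Example~\ref{ex:failure}), and ours is precisely the condition under which points
are given by filters (Remark~\ref{rem:sharp}). It does exclude some continuous
t-norms (Examples~\ref{exs:quantales}).

Two difficulties arise which are invisible for $\V=\two$. Firstly, $\hom(v,-)$ is
in general not continuous, so $\ftC X$ need not have pointwise powers. We ask
instead for objects lying between the powers by $v$ and by $u$, whenever $u$ is way
below $v$. Secondly, a prime filter of the underlying lattice need not define a
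$\V$-valued point. We show that it does if it omits all constants $r<k$, provided
that the Yoneda embedding preserves finite colimits \emph{locally}. This is our
distributivity condition. Its form is inspired by the exactness conditions of
\citep{GL12}, and the use of prime filters in lattices of continuous functions goes
back to \citep{Kap47}.

Section~\ref{sec:dist} deals with distributors, and Section~\ref{sec:fun} contains
the main result, Theorem~\ref{thm:main}. In Section~\ref{sec:compact} we show that,
for compact quantales without non-trivial idempotents, the objects of $\Vc{DL}$ are
just the Cauchy complete $\V$-categories in which finite weighted limits distribute
over finite weighted colimits. Boolean and Esakia spaces are treated in
Section~\ref{sec:esakia}.

\section{Admissible quantales and their Priestley spaces}
\label{sec:quantales}

Throughout, $\V=(\V,\otimes,k)$ is a commutative and unital quantale, and
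$\hom(u,-)$ denotes the right adjoint of $u\otimes-$. We write $X(x,y)$ for the
structure of a $\V$-category $X$, and $x\le y$ whenever $k\le X(x,y)$; if this order
is anti-symmetric, $X$ is \df{separated}. For maps
$\varphi,\psi\colon S\longrightarrow\V$ we put
$[\varphi,\psi]=\bigwedge_{s}\hom(\varphi(s),\psi(s))$. Directed and codirected sets
are non-empty. The way below and the totally below relation of $\V$ are denoted by
$\ll$ and $\lll$.

Following \citep{Fla97}, we call $\V$ a \df{value quantale} whenever its lattice is
completely distributive, $k$ is the top element, and $\{u\mid u\lll k\}$ is
directed. In this case, \emph{a finite supremum of elements smaller than $k$ is
smaller than $k$}. We use freely the following facts about completely distributive
lattices (see \citep{GHK03}). Every $v$ is the supremum of the elements $u\lll v$
and the directed supremum of the elements $u\ll v$, and $\ll$ is interpolative. The
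sets $\{v\mid u\ll v\}$ and $\V\setminus\upc u$ generate the Lawson topology, which
is compact Hausdorff and coincides with the interval topology. We always equip $\V$
with this topology. The order is closed, $\wedge$ and $\vee$ are continuous, and
monotone nets converge to their supremum respectively infimum.

A map $g$ from a space to $\V$ is \df{upper semicontinuous} (usc) whenever all sets
$\{g\ge u\}$ are closed; then also $\{(x,u)\mid u\le g(x)\}$ is closed. It is
\df{lower semicontinuous} (lsc) whenever all sets $\{g\gg u\}$ are open. Suprema of
lsc maps are lsc, and a map is continuous if and only if it is usc and lsc.

\begin{remark}\label{rem:unif}
  For $u,v\in\V$, consider the relations
  \[
    R_{u,v}=\{(s,t)\mid v\le s\Rightarrow u\ll t\}\;\subseteq\;
    R'_{u,v}=\{(s,t)\mid v\ll s\Rightarrow u\le t\}
  \]
  on $\V$. The first one is open and the second one is closed. For $u\ll v$ both
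  contain the order relation, and the order relation is the intersection of all
  $R'_{u,v}$ with $u\ll v$. By compactness, each of the families
  $(R_{u,v})_{u\ll v}$ and $(R'_{u,v})_{u\ll v}$, together with the converse
  relations, is a subbase for the unique uniformity of the space $\V$.
\end{remark}

\begin{definition}
  A value quantale $\V$ is called \df{admissible} whenever
  \begin{enumerate}[label=(A\arabic*)]
  \item $\otimes\colon\V\times\V\longrightarrow\V$ is continuous, and
  \item for all $u\ll v$, there is a continuous $\V$-functor
    $f\colon\V\longrightarrow\V$ with $\hom(v,-)\le f\le\hom(u,-)$.
  \end{enumerate}
\end{definition}

Note that, under (A1), the tensor preserves codirected infima.

\begin{lemma}\label{lem:compact}
  Let $\V$ be a value quantale satisfying (A1), and let $K$ and $X$ be compact
  Hausdorff spaces.
  \begin{enumerate}[(1)]
  \item For a codirected family of usc maps $g_i\colon K\longrightarrow\V$,
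    $\bigwedge_i\bigvee_z g_i(z)=\bigvee_z\bigwedge_i g_i(z)$.
  \item If $g\colon X\times K\longrightarrow\V$ is usc (continuous), then so is
    $x\mapsto\bigvee_z g(x,z)$.
  \item If $g,h\colon X\longrightarrow\V$ are usc, then so is $g\otimes h$.
  \item If $g\colon K\longrightarrow\V$ is usc and omits the value $k$, then
    $\bigvee g(K)<k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) If $u$ is totally below the left-hand side, then the closed sets
  $\{g_i\ge u\}$ are non-empty and therefore have a common point. (2) The set
  $\{x\mid v\le\bigvee_z g(x,z)\}$ is the intersection of the projections of the
  compact sets $\{g\ge u\}$, for $u\lll v$. (3) The set $\{g\otimes h\ge w\}$ is a
  projection of the compact set
  $\{(x,u,v)\mid u\le g(x),\,v\le h(x),\,w\le u\otimes v\}$. (4) Otherwise the
  closed sets $\{g\ge u\}$, for $u\lll k$, are non-empty and form a codirected
  family, and $g$ takes the value $k$ at a common point.
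\end{proof}

\begin{proposition}\label{prop:mult}
  Let $\V$ be a value quantale satisfying (A1). Then (A2) implies
  \begin{equation}\label{eq:mult}
    (u\ll v\ \text{ and }\ u'\ll v')\implies u\otimes u'\ll v\otimes v'.
  \end{equation}
  The converse holds if the space $\V$ is totally disconnected or path-connected.
\end{proposition}
\begin{proof}
  Take $f$ as in (A2), and let $v\otimes v'\le\bigvee_i y_i$ with $(y_i)_i$
  directed. Then $v'\le f(\bigvee_i y_i)=\bigvee_i f(y_i)$, hence
  $u'\le f(y_i)\le\hom(u,y_i)$ for some $i$. This proves \eqref{eq:mult}.

  Conversely, let $u\ll v$. There is a continuous map
  $\beta\colon\V\longrightarrow\V$ with $\beta(v)=k$ and $\beta(t)=\bot$ unless
  $u\ll t$: take the characteristic map of a clopen set, respectively a Urysohn
  function followed by a path from $\bot$ to $k$. The $\V$-functor
  \[
    f(y)=\bigvee_{t\in\V}\beta(t)\otimes\hom(t,y)
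  \]
  lies between $\hom(v,-)$ and $\hom(u,-)$. Since $\hom$ is usc on $\V\times\V$,
  $f$ is usc by Lemma~\ref{lem:compact}. The map
  $g(y)=\bigvee\{\beta(t)\otimes z\mid t\otimes z\ll y\}$ is lsc, and $g\le f$. For
  $t'\ll t$ and $z\ll\hom(t,y)$, \eqref{eq:mult} gives $t'\otimes z\ll y$, and
  therefore $\beta(t')\otimes z\le g(y)$. Letting $t'$ converge to $t$ and $z$ to
  $\hom(t,y)$, we get $f\le g$. Hence $f$ is continuous.
\end{proof}

\begin{examples}\label{exs:quantales}
  \begin{enumerate}[(1)]
  \item Every finite value quantale is admissible, in particular $\two$.
  \item By Proposition~\ref{prop:mult}, $[0,1]$ is admissible with the
    multiplication, the \L{}ukasiewicz tensor and the minimum. These quantales
    describe metric, bounded metric and ultrametric spaces. More generally, a
    continuous t-norm satisfies \eqref{eq:mult} if and only if its ordinal sum
    decomposition has no \L{}ukasiewicz summand $[p,q]$ with $p>0$. This class of
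    t-norms is familiar from enriched domain theory \citep{LZ20}.
  \item Let $*$ be a continuous t-norm satisfying \eqref{eq:mult}. Probabilistic
    metric spaces are categories enriched in the value quantale $\mathcal{D}$ of all
    maps $g\colon[0,\infty]\longrightarrow[0,1]$ with $g(t)=\bigvee_{s<t}g(s)$,
    where $(g\otimes h)(t)=\bigvee_{r+s\le t}g(r)*h(s)$ (see \citep{Fla97,HR13}).
    The topology of weak convergence on $\mathcal{D}$ is compact and has closed
    order intervals, so it is the Lawson topology. It is path-connected, and
    $\otimes$ is continuous \citep[Section~7.2]{SS83}. For $s<\infty$, let
    $\sigma_{s,p}$ take the value $0$ on $[0,s]$ and $p$ elsewhere. Then
    $\sigma_{s,p}\otimes\sigma_{s',p'}=\sigma_{s+s',p*p'}$, and
    $\sigma_{s,p}\ll\sigma_{t,q}$ whenever $t<s$ and $p\ll q$. Every $g$ is the
    supremum of those $\sigma_{s,p}$ for which there are such $t,q$ with
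    $\sigma_{t,q}\le g$. Therefore $\mathcal{D}$ inherits \eqref{eq:mult} from $*$
    and is admissible.
  \end{enumerate}
\end{examples}

\begin{assumption}
  From now on, the quantale $\V$ is admissible.
\end{assumption}

A \df{$\V$-categorical compact Hausdorff space} is a $\V$-category $X$ with a compact
Hausdorff topology for which $X(-,-)$ is usc (see \citep{Tho09} and
\citep[Proposition~3.22]{HR18}); morphisms are the continuous $\V$-functors. We
write $\ftC X$ for the $\V$-category, with structure $[-,-]$, of all morphisms
$X\longrightarrow\V^{\op}$; that is, of all continuous maps
$\psi\colon X\longrightarrow\V$ with $X(y,x)\otimes\psi(x)\le\psi(y)$. As in
\citep{HN23}, $X$ is \df{Priestley} whenever it is separated and
\begin{equation}\label{eq:initial}
  X(y,x)=\bigwedge_{\psi\in\ftC X}\hom(\psi(x),\psi(y))\qquad(x,y\in X).
\end{equation}
The Priestley spaces are, up to isomorphism, the closed subspaces of powers of
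$\V^{\op}$, and they form the category $\Vc{Priest}$.

The next result shows the scope of this notion. For metric spaces it is due to
\citet{AH26}, who adapt an argument of \citep{Mat00}. We argue differently, using
the order on formal balls (compare \citep{EH98}).

\begin{theorem}\label{thm:urysohn}
  If $\V$ is path-connected, then every separated $\V$-categorical compact Hausdorff
  space $X$ is Priestley.
\end{theorem}
\begin{proof}
  Let $\gamma$ be a path from $\bot$ to $k$. Replacing $\gamma(r)$ by
  $\bigvee_{s\in[0,1]}\gamma(rs)$, we may assume that $\gamma$ is monotone. On the
  compact Hausdorff space $X\times\V$, the formula
  \[
    (z',u')\le(z,u)\iff u'\le X(z',z)\otimes u
  \]
  defines a closed preorder. Let $p$ be totally below the right-hand side of
  \eqref{eq:initial}, and assume that $p\nleq X(y,x)$. Then no element of the closed
  set $\{y\}\times\upc p$ is below $(x,k)$. By the Urysohn lemma for compact
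  preordered spaces \citep{Nac65}, there is a continuous order-reversing map
  $\theta\colon X\times\V\longrightarrow[0,1]$ which is $1$ at $(x,k)$ and $0$ on
  $\{y\}\times\upc p$. Put
  \[
    \psi(z)=\bigvee_{u\in\V}\gamma(\theta(z,u))\otimes u.
  \]
  This map is continuous by Lemma~\ref{lem:compact}, and it belongs to $\ftC X$
  because $(z',X(z',z)\otimes u)\le(z,u)$. Since $\psi(x)=k$, we get
  $p\lll\psi(y)\le\bigvee\{u\mid p\nleq u\}$, which is absurd.
\end{proof}

\section{Enriched Priestley duality: distributors}
\label{sec:dist}

We denote by $\Vc{FinSup}$ the category of separated finitely cocomplete
$\V$-categories and $\V$-functors preserving finite weighted colimits. An object $A$
has finite suprema and copowers $u\otimes a$, where
$u\otimes a\le b\iff u\le A(a,b)$, and the morphisms are the maps which preserve
these operations (see \citep[Section~2]{HN18}). By (A1), $\ftC X$ is finitely
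cocomplete. Its finite colimits and its finite infima are computed pointwise.

For a point $x$ of a Priestley space $X$, we put
\[
  N_x=\{\chi\in\ftC X\mid\chi=k\text{ on a neighbourhood of }x\}.
\]
A subset $B\subseteq\ftC X$ is called \df{sufficient} whenever it is closed under
finite colimits and finite infima, \eqref{eq:initial} holds with $B$ in place of
$\ftC X$, and, for all $b\in B$, $x\in X$ and $u\ll b(x)$, there is some
$\chi\in B\cap N_x$ with $u\otimes\chi\le b$.

\begin{lemma}\label{lem:filter}
  For every Priestley space $X$, the set $\ftC X$ is sufficient. Hence, for
  $\psi\in\ftC X$ and $x\in X$, $\psi(x)$ is the directed supremum
  $\bigvee_{\chi\in N_x}[\chi,\psi]$.
\end{lemma}
\begin{proof}
  Given $u\ll\psi(x)$, choose $u\ll v\ll\psi(x)$ and $f$ as in (A2). Then
  $\chi=f\psi$ equals $k$ on the open set $\{\psi\gg v\}$, and
  $u\otimes\chi\le\psi$.
\end{proof}

\begin{remark}\label{rem:sharp}
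  For $X=\V^{\op}$ and the identity map $\psi$, Lemma~\ref{lem:filter} gives back
  (A2), since every $\chi\in N_v$ satisfies $\hom(v,-)\le\chi$. Thus (A2) holds
  precisely if every evaluation map is the directed supremum of the representable
  $\V$-functors given by its neighbourhood filter.
\end{remark}

The last assertion below is a Stone--Weierstra\ss{} theorem; for a result of this
type over $[0,1]$ see \citep[Section~7]{HN18}.

\begin{lemma}\label{lem:suff}
  Let $X$ be a Priestley space and let $B\subseteq\ftC X$ be sufficient.
  \begin{enumerate}[(1)]
  \item For every $x\in X$, $X(-,x)$ is the pointwise infimum of $B\cap N_x$.
  \item Let $\Phi\colon B\longrightarrow\V$ preserve finite colimits, and put
    $\varphi(x)=\bigwedge\Phi(B\cap N_x)$. Then, for every $\psi\in\ftC X$,
    \[
      \bigwedge\{\Phi(b)\mid\psi\le b\in B\}
      \le\bigvee_{x\in X}\varphi(x)\otimes\psi(x).
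    \]
  \item $B$ is dense in $\ftC X$ with respect to uniform convergence.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Every $\chi\in N_x$ satisfies $X(y,x)\le\chi(y)$. On the other hand,
  $\bigwedge_{\chi\in B\cap N_x}\chi(y)\le\hom(u,b(y))$ for all $b\in B$ and
  $u\ll b(x)$, and the infimum of the right-hand sides is $X(y,x)$.

  (2) Let $w$ be totally below the left-hand side, and assume that
  $w\nleq\varphi(x)\otimes\psi(x)$ for all $x$. By Lemma~\ref{lem:compact}(1),
  $\psi(x)$ is the codirected infimum of the elements $\bigvee\psi(U)$, where $U$
  is a closed neighbourhood of $x$. Since $\otimes$ preserves codirected infima,
  there are $\chi_x\in B\cap N_x$ and a neighbourhood $U_x$ of $x$ such that
  \[
    w\nleq u_x\otimes\Phi(\chi_x),\qquad\text{where }u_x=\bigvee\psi(U_x).
  \]
  Shrinking $U_x$, we may assume that $\chi_x=k$ on $U_x$. Let
  $U_{x_1},\dots,U_{x_n}$ cover $X$. Then $b=\bigvee_i u_{x_i}\otimes\chi_{x_i}$
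  belongs to $B$ and $\psi\le b$. Hence
  $w\lll\Phi(b)=\bigvee_i u_{x_i}\otimes\Phi(\chi_{x_i})$, a contradiction.

  (3) If $\Phi$ is the evaluation at $y$, then $\varphi=X(y,-)$ by (1), and the
  right-hand side in (2) equals $\psi(y)$. So $\psi$ is the pointwise infimum of the
  codirected set $\{b\in B\mid\psi\le b\}$. For $u\ll v$, the closed sets
  $\{y\mid(b(y),\psi(y))\notin R_{u,v}\}$ decrease with $b$ and have empty
  intersection, hence they are eventually empty. Since always
  $(\psi(y),b(y))\in R_{u,v}$, the convergence is uniform by Remark~\ref{rem:unif}.
\end{proof}

Let $\ftV X$ be the set of all usc $\V$-functors $\varphi\colon X\longrightarrow\V$,
and put $\psi\cdot\varphi=\bigvee_x\varphi(x)\otimes\psi(x)$. The following theorem
extends \citep[Theorem~9.10]{HN18}. It is related to the representation theorems
for the integrals of Shilkret and Sugeno (see \citep{Pon10,NR10}).

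\begin{theorem}\label{thm:riesz}
  For every Priestley space $X$, the map $\varphi\mapsto(-\cdot\varphi)$ is a
  bijection from $\ftV X$ to $\Vc{FinSup}(\ftC X,\V)$. Its inverse sends $\Phi$ to
  $x\mapsto\bigwedge\Phi(N_x)$.
\end{theorem}
\begin{proof}
  Clearly, $-\cdot\varphi$ preserves finite colimits. By Lemmas~\ref{lem:compact}
  and \ref{lem:suff}(1),
  \[
    \bigwedge_{\chi\in N_x}\chi\cdot\varphi
    =\bigvee_y\bigwedge_{\chi\in N_x}\varphi(y)\otimes\chi(y)
    =\bigvee_y\varphi(y)\otimes X(y,x)=\varphi(x).
  \]
  Now let $\Phi$ be given and put $\varphi(x)=\bigwedge\Phi(N_x)$. This map is usc
  because each $\chi\in N_x$ belongs to $N_y$ for all $y$ near $x$. For
  $\chi\in N_x$ we have
  $\varphi(x)\otimes[\chi,\psi]\le\Phi(\chi)\otimes[\chi,\psi]\le\Phi(\psi)$, so
  $\psi\cdot\varphi\le\Phi(\psi)$ by Lemma~\ref{lem:filter}. The opposite inequality
  is Lemma~\ref{lem:suff}(2). Finally, for $\chi\in N_y$,
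  $\varphi(x)\otimes X(x,y)\le\varphi(x)\otimes\chi(x)\le\Phi(\chi)$; hence $\varphi$
  is a $\V$-functor.
\end{proof}

\begin{definition}
  A \df{continuous distributor} $\varphi\colon X\modto Y$ between Priestley spaces is
  a usc map $\varphi\colon X\times Y\longrightarrow\V$ with
  $X(x',x)\otimes\varphi(x,y)\otimes Y(y,y')\le\varphi(x',y')$ and such that, for
  every $\psi\in\ftC Y$, the map
  $\ftC\varphi(\psi)\colon x\mapsto\psi\cdot\varphi(x,-)$ is continuous.
\end{definition}

For $\V=\two$, these are the relations of \citep{CLP91}. By Lemma~\ref{lem:compact},
continuous distributors are closed under the composition
$(\varphi'\cdot\varphi)(x,z)=\bigvee_y\varphi(x,y)\otimes\varphi'(y,z)$. With the
identities $X(-,-)$ they form the category $\Vc{PriestDist}$.

\begin{corollary}\label{cor:halmos}
  The functor $\ftC\colon\Vc{PriestDist}\longrightarrow\Vc{FinSup}^{\op}$ is fully
  faithful.
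\end{corollary}
\begin{proof}
  Let $T\colon\ftC Y\longrightarrow\ftC X$ preserve finite colimits. By
  Theorem~\ref{thm:riesz},
  \[
    \varphi(x,y)=\bigwedge_{\chi\in N_y}T\chi(x)
  \]
  is the only map with $\varphi(x,-)\in\ftV Y$ and
  $T\psi(x)=\psi\cdot\varphi(x,-)$, for all $x$ and $\psi$. Since $T\chi\in\ftC X$, we
  have $X(x',x)\otimes\varphi(x,y)\le\varphi(x',y)$. If $u\nleq\varphi(x,y)$, then
  $u\nleq T\chi(x)$ for some $\chi\in N_y$, and the same $\chi$ works for all pairs
  near $(x,y)$. Hence $\varphi$ is usc.
\end{proof}

\begin{remark}\label{rem:vietoris}
  Theorem~\ref{thm:riesz} identifies $\ftV Y$ with a closed subset of
  $(\V^{\op})^{\ftC Y}$, and so makes it a Priestley space. The morphisms
  $X\longrightarrow\ftV Y$ correspond to the morphisms
  $\ftC Y\longrightarrow\ftC X$ in $\Vc{FinSup}$, hence to the continuous
  distributors $X\modto Y$. Therefore $\ftV$ is right adjoint to the functor
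  $\Vc{Priest}\longrightarrow\Vc{PriestDist}$ which sends $f\colon X\longrightarrow Y$
  to $f_*=Y(f-,-)$, and $\Vc{PriestDist}$ is the Kleisli category of the induced
  monad. This is the form in which we use the enriched Vietoris construction of
  \citep{Hof14}.
\end{remark}

Without (A2), the functor $\ftC$ need be neither full nor faithful.

\begin{example}\label{ex:failure}
  Add a new top element $k$ to the chain $[0,1]$, let $k$ be neutral, and put
  $u\otimes v=0$ for $u,v\in[0,1]$. This is a metrisable value quantale satisfying
  (A1). Consider $X=[0,1]$ with $X(x,y)=1$ for $x\ne y$. Then $\ftC X$ consists of
  the constant map $k$ and all continuous maps $X\longrightarrow[0,1]$, and $X$ is
  Priestley. For $\varphi\in\ftV X$ and $\psi\ne k$,
  \[
    k\cdot\varphi=\bigvee\varphi(X)\qquad\text{and}\qquad
    \psi\cdot\varphi=\bigvee\{\psi(x)\mid\varphi(x)=k\}.
  \]
  Hence all usc maps $X\longrightarrow[0,1]$ with the same supremum define the same
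  morphism $\ftC X\longrightarrow\V$. Furthermore, $\Phi(k)=k$ and
  $\Phi(\psi)=\max\{\psi(0),\psi(1)^2\}$, with the square of real numbers, defines a
  morphism in $\Vc{FinSup}$ which is not of the form $-\cdot\varphi$.
\end{example}

\section{Enriched Priestley duality: functions}
\label{sec:fun}

We now describe the image of $\ftC$. Let $A$ be in $\Vc{FinSup}$. The power
$v\pw a$, if it exists, is the largest $b$ with $v\otimes b\le a$. Whether or not it
exists, we write $c\le v\pw a$ for $v\otimes c\le a$, and
\[
  v\pw a\le c\qquad\text{whenever}\qquad
  b\le c\text{ for all $b$ with }v\otimes b\le a.
\]

\begin{definition}
  A \df{$\V$-lattice} is an object $A$ of $\Vc{FinSup}$ with finite infima such
  that, for all $a\in A$ and $u\ll v$, there is some $c\in A$ with
  \[
    v\pw a\le c\le u\pw a.
  \]
  A \df{homomorphism} of $\V$-lattices is a map $h$ which preserves finite colimits
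  and finite infima and satisfies
  \begin{equation}\label{eq:hom}
    (v\pw a\le c\ \text{ and }\ v\ll w)\implies w\pw h(a)\le h(c).
  \end{equation}
\end{definition}

By interpolation, homomorphisms compose. Every finitely complete object of
$\Vc{FinSup}$, in particular $\V$, is a $\V$-lattice, and a map between such objects
which preserves finite weighted limits and colimits is a homomorphism.

In a $\V$-lattice $A$, we say that $d$ \df{covers} $c$, and write $c\sqsubseteq d$,
whenever
\[
  c\le d\vee(r\otimes\top)\qquad\text{for some }r<k.
\]
For $u,v\in\V$, we write $a\le_{u,v}b$ whenever every $c\le v\pw a$ is covered by
some $d\le u\pw b$.

\begin{definition}
  A $\V$-lattice $A$ is called \df{distributive} whenever
  \begin{enumerate}[label=(D\arabic*)]
  \item its underlying lattice is distributive, and
  \item if $w\ll A\bigl(c,\bigvee_{i=1}^n u_i\otimes a_i\bigr)$, then there are
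    $c_1,\dots,c_m\in A$ (here $n,m\ge0$) with
    \[
      c\sqsubseteq c_1\vee\dots\vee c_m\qquad\text{and}\qquad
      w\le\bigvee_{i=1}^n u_i\otimes A(c_j,a_i)\quad\text{for all }j.
    \]
  \end{enumerate}
  It is called \df{uniformly complete} whenever every Cauchy net has exactly one
  limit. Here $(a_i)_i$ is Cauchy if, for all $u\ll v$, eventually
  $a_i\le_{u,v}a_j$; and $a$ is a limit if, for all $u\ll v$, eventually
  $a_i\le_{u,v}a$ and $a\le_{u,v}a_i$. The uniformly complete distributive
  $\V$-lattices and their homomorphisms form the category $\Vc{DL}$.
\end{definition}

\begin{example}
  For $\V=\two$, both $\sqsubseteq$ and $\le_{1,1}$ coincide with $\le$. Hence every
  lattice is uniformly complete, (D2) follows from (D1), and
  $\two\text{-}\mathsf{DL}=\mathsf{DL}$.
\end{example}

For $c\in\ftC X$ we put $Z(c)=\{x\mid c(x)=k\}$. One may think of $c$ as a name for
this closed set, and of $[c,a]$ as a lower bound for $a$ on it. We have
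\begin{equation}\label{eq:cover}
  Z(c)\subseteq\intr Z(d)\implies c\sqsubseteq d\implies Z(c)\subseteq Z(d);
\end{equation}
for the first implication, apply Lemma~\ref{lem:compact}(4) to $c$ on
$X\setminus\intr Z(d)$.

\begin{proposition}\label{prop:CX}
  For every Priestley space $X$, $\ftC X$ is a distributive $\V$-lattice. The
  evaluation maps $\ftC X\longrightarrow\V$ are homomorphisms, and so is
  $\ftC f\colon\psi\mapsto\psi f$, for every morphism $f$ of Priestley spaces.
\end{proposition}
\begin{proof}
  For $u\ll v$ and $f$ as in (A2), we have $v\pw a\le fa\le u\pw a$. Hence $\ftC X$
  is a $\V$-lattice, and (D1) is clear. Let $v\pw a\le c$ and $v\ll w$, and apply
  (A2) to get $\hom(w,-)\le f\le\hom(v,-)$. Then $v\otimes fa\le a$, so $fa\le c$,
  and therefore $\hom(w,a(x))\le c(x)$ for all $x$. This proves the assertions about
  homomorphisms.

  Let now $w\ll[c,\bigvee_i u_i\otimes a_i]$. For $x\in Z(c)$ we have
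  $w\ll\bigvee_i u_i\otimes a_i(x)$, so Lemma~\ref{lem:filter} provides
  $\chi_x\in N_x$ with $w\le\bigvee_i u_i\otimes[\chi_x,a_i]$. Finitely many of the
  sets $\intr Z(\chi_x)$ cover $Z(c)$, and (D2) follows from \eqref{eq:cover}.
\end{proof}

For a $\V$-lattice $A$, let $\Spec A\subseteq(\V^{\op})^A$ be the subspace of all
homomorphisms $A\longrightarrow\V$, and put $\widehat a(h)=h(a)$. Note that
$c\sqsubseteq d$ and $h(c)=k$ imply $h(d)=k$.

\begin{lemma}\label{lem:spec}
  For every $\V$-lattice $A$, $\Spec A$ is a Priestley space, and
  $a\mapsto\widehat a$ is a homomorphism $A\longrightarrow\ftC\Spec A$ with
  sufficient image. More precisely, for $u\ll h(a)$ there is some $c\in A$ with
  $u\otimes c\le a$ and $\widehat c\in N_h$.
\end{lemma}
\begin{proof}
  Preservation of finite colimits and finite infima is a closed condition on $h$.
  By (A2) and interpolation, \eqref{eq:hom} is equivalent to the family of closed
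  conditions $f(h(a))\le h(c)$, where $v\pw a\le c$ and $f$ is continuous with
  $f\le\hom(w',-)$ for some $w'\gg v$. Hence $\Spec A$ is closed in $(\V^{\op})^A$.
  The map $a\mapsto\widehat a$ is a homomorphism because each $h$ is one. Finally,
  choose $u\ll v\ll w\ll h(a)$ and $c$ with $v\pw a\le c\le u\pw a$. Then
  $h'(c)\ge\hom(w,h'(a))=k$ for all $h'\in\Spec A$ with $w\ll h'(a)$.
\end{proof}

\begin{proposition}\label{prop:points}
  For every Priestley space $X$, evaluation is an isomorphism
  $X\longrightarrow\Spec\ftC X$.
\end{proposition}
\begin{proof}
  Since $X$ is Priestley, this map is an embedding. Assume that $h\in\Spec\ftC X$ is
  not in its image. For every $x\in X$, one of the following holds for some $\psi$.
  \begin{itemize}
  \item $h(\psi)\nleq\psi(x)$. Take $u\ll h(\psi)$ with $u\nleq\psi(x)$. By
    Lemma~\ref{lem:spec}, there is some $c$ with $h(c)=k$ and $u\otimes c\le\psi$;
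    hence $x\notin Z(c)$.
  \item $\psi(x)\nleq h(\psi)$. Take $u\ll\psi(x)$ with $u\nleq h(\psi)$. By
    Lemma~\ref{lem:filter}, there is some $d\in N_x$ with $u\otimes d\le\psi$; hence
    $h(d)<k$.
  \end{itemize}
  Finitely many of the open sets $X\setminus Z(c)$ and $\intr Z(d)$ obtained this way
  cover $X$. Let $c'$ be the infimum of the corresponding elements $c$, and $d'$ the
  supremum of the corresponding elements $d$. Then $h(c')=k$ and $h(d')<k$. But
  $Z(c')\subseteq\intr Z(d')$, so $c'\sqsubseteq d'$, a contradiction.
\end{proof}

Distributivity enters in the construction of points.

\begin{proposition}\label{prop:prime}
  Let $A$ be a distributive $\V$-lattice, and let $P$ be a prime filter of its
  underlying lattice which contains no element $r\otimes\top$ with $r<k$. Then
  \[
    h_P(a)=\bigvee_{c\in P}A(c,a)
  \]
  defines a homomorphism $h_P\colon A\longrightarrow\V$.
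\end{proposition}
\begin{proof}
  Being a directed supremum of representables, $h_P$ is a $\V$-functor which
  preserves finite infima. Let $b=\bigvee_{i=1}^n u_i\otimes a_i$ and
  $w\ll h_P(b)$. Then $w\ll A(c,b)$ for some $c\in P$. One of the elements $c_j$
  given by (D2) belongs to $P$, and therefore $w\le\bigvee_i u_i\otimes h_P(a_i)$.
  This shows $h_P(b)\le\bigvee_i u_i\otimes h_P(a_i)$, and the opposite inequality
  holds for every $\V$-functor.

  Let now $v\pw a\le c$ and $v\ll w$, and let $z\ll\hom(w,h_P(a))$. By
  \eqref{eq:mult}, $v\otimes z\ll h_P(a)$, so $v\otimes z\otimes d\le a$ for some
  $d\in P$. Then $z\otimes d\le c$, hence $z\le h_P(c)$. This proves \eqref{eq:hom}.
\end{proof}

\begin{lemma}\label{lem:key}
  Let $A$ be a distributive $\V$-lattice, $a,b\in A$ and $u,v\in\V$.
  \begin{enumerate}[(1)]
  \item If $a\le_{u,v}b$, then $(h(a),h(b))\in R'_{u,v}$ for all $h\in\Spec A$.
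  \item If $(h(a),h(b))\in R_{u,v}$ for all $h\in\Spec A$, then $a\le_{u,v}b$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $v\ll h(a)$. By Lemma~\ref{lem:spec}, there is some $c\le v\pw a$ with
  $h(c)=k$. It is covered by some $d\le u\pw b$, and then $h(d)=k$ and $u\le h(b)$.

  (2) The elements covered by some $d\le u\pw b$ form an ideal $I$, and $I$ contains
  $r\otimes\top$ for all $r<k$. Assume that $c\le v\pw a$ does not belong to $I$. By
  (D1), there is a prime filter $P$ containing $c$ and disjoint from $I$. Then
  $v\le h_P(a)$, hence $u\ll h_P(b)$. Therefore $u\otimes d\le b$ for some $d\in P$,
  which contradicts $P\cap I=\varnothing$.
\end{proof}

\begin{theorem}\label{thm:rep}
  Let $A$ be a distributive $\V$-lattice. The relations $\le_{u,v}$, for $u\ll v$,
  and their converses form a subbase for the uniformity of uniform convergence on
  $\Spec A$. The homomorphism $A\longrightarrow\ftC\Spec A$ has dense image, and it
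  is an isomorphism if and only if $A$ is uniformly complete.
\end{theorem}
\begin{proof}
  The first assertion follows from Lemma~\ref{lem:key} and Remark~\ref{rem:unif},
  and density from Lemmas~\ref{lem:spec} and \ref{lem:suff}(3). With respect to
  uniform convergence, $\ftC\Spec A$ is closed in the space of all continuous maps
  into $\V$, so it is complete and Hausdorff. Therefore $a\mapsto\widehat a$ is
  bijective if and only if $A$ is uniformly complete. A bijection which preserves
  binary suprema and copowers is an isomorphism of $\V$-categories, and hence of
  $\V$-lattices.
\end{proof}

Let $\Vc{FinSup}_{\mathrm{DL}}$ be the full subcategory of $\Vc{FinSup}$ with the same
objects as $\Vc{DL}$. An object of $\Vc{DLO}$ is an object $A$ of $\Vc{DL}$ together
with a map $A\longrightarrow A$ preserving finite colimits, and the morphisms are
the homomorphisms which commute with these maps. We arrive at our main result.

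\begin{theorem}\label{thm:main}
  For every admissible quantale $\V$, the functor $\ftC$ induces equivalences
  \begin{gather*}
    \Vc{Priest}\sim\Vc{DL}^{\op},\qquad
    \Vc{PriestDist}\sim\Vc{FinSup}_{\mathrm{DL}}^{\op},\\
    \CoAlg(\ftV)\sim\Vc{DLO}^{\op}.
  \end{gather*}
\end{theorem}
\begin{proof}
  By Propositions~\ref{prop:CX} and \ref{prop:points} and Theorem~\ref{thm:rep},
  $\ftC X$ belongs to $\Vc{DL}$, and the natural maps $X\longrightarrow\Spec\ftC X$
  and $A\longrightarrow\ftC\Spec A$ are isomorphisms for all $X$ in $\Vc{Priest}$ and
  $A$ in $\Vc{DL}$. This gives the first equivalence and, with
  Corollary~\ref{cor:halmos}, the second one. By Remark~\ref{rem:vietoris}, a
  coalgebra is a continuous distributor $\varphi\colon X\modto X$, and a morphism
  $f$ is a homomorphism of coalgebras precisely if
  $f_*\cdot\varphi=\varphi'\cdot f_*$. Since $\ftC(f_*)=\ftC f$, the third
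  equivalence follows from the first two.
\end{proof}

Together with Theorem~\ref{thm:urysohn} and Examples~\ref{exs:quantales}, this
yields:

\begin{corollary}
  The categories of separated metric, bounded metric, ultrametric and probabilistic
  metric compact Hausdorff spaces are dually equivalent to the categories of
  uniformly complete distributive lattices enriched in the respective quantales.
\end{corollary}

\begin{remark}
  Let $\V$ be finite, and let $m$ be its largest element different from $k$. Then
  $\ll$ equals $\le$, so the $\V$-lattices are the finitely complete objects of
  $\Vc{FinSup}$, and the homomorphisms are the maps preserving finite weighted limits
  and colimits. By Lemma~\ref{lem:key} and Theorem~\ref{thm:rep}, a distributive
  $\V$-lattice is uniformly complete if and only if it satisfies the single
  quasi-equation
  \[
    \bigl(u\pw a\le(u\pw b)\vee(m\otimes\top)\text{ for all }u\in\V\bigr)
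    \implies a\le b.
  \]
\end{remark}

\section{Enriched Priestley duality: compact quantales}
\label{sec:compact}

Every $\V$-category $A$ carries the \df{L-uniformity}, with basic entourages
\[
  \{(a,b)\mid w\le A(a,b)\wedge A(b,a)\}\qquad(w\ll k).
\]
All $\V$-functors are uniformly continuous, and the order of $A$ is closed. We call
$A$ \df{Cauchy complete} whenever this uniformity is complete (see \citep{HR13} for
the connection with the notion of \citep{Law73}).

\begin{assumption}
  In this section, the $\V$-category $\V$ is compact in its L-uniformity.
\end{assumption}

As noted in \citep[Section~4]{HN23}, the induced topology is then the Lawson
topology, since it refines the interval topology. Hence $\otimes$ and $\hom$ are
continuous, so that admissibility is automatic. Moreover, $\ftC X$ has pointwise
finite weighted limits, and its L-uniformity is that of uniform convergence.
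Examples are the finite value quantales and the \L{}ukasiewicz quantale.

Let $\calF_n=\ftC((\V^{\op})^n)$. This is the $\V$-category of all $\V$-functors
$\V^n\longrightarrow\V$, and it is compact by the Arzel\`a--Ascoli theorem. It
contains the representables $\delta_t=[t,-]$, among them the projections $\pi_i$.

Let $A$ be separated, Cauchy complete, finitely complete and finitely cocomplete.
For $a\in A^n$, $t\in\V^n$ and $F\in\calF_n$, we put
\[
  t\pw a=\bigwedge_i t_i\pw a_i\qquad\text{and}\qquad
  E_a(F)=\bigvee_{t\in\V^n}F(t)\otimes(t\pw a).
\]
This supremum exists as the limit of the net of its finite partial suprema. Indeed,
given $w\ll k$, there is a finite set $T\subseteq\V^n$ such that every $t$ satisfies
$w\le[t,t']\wedge[t',t]$ for some $t'\in T$. Then
$w\otimes w\otimes F(t)\otimes(t\pw a)\le F(t')\otimes(t'\pw a)$, so the net is
Cauchy. The map $E_a\colon\calF_n\longrightarrow A$ preserves finite colimits, and
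$E_a(\delta_t)=t\pw a$; in particular $E_a(\pi_i)=a_i$. For $A=\calF_n$ and
$a=(\pi_i)_i$ we see that $F=\bigvee_t F(t)\otimes\delta_t$ is a limit of finite
colimits of representables.

We consider the following \df{distributive law}, for all finite families of elements
$w_l,m_{li}\in\V$ and $a_1,\dots,a_n\in A$:
\begin{equation}\label{eq:law}
  \bigwedge_l w_l\pw\Bigl(\bigvee_i m_{li}\otimes a_i\Bigr)
  =\bigvee_{t\in\V^n}
  \Bigl(\bigwedge_l\hom\bigl(w_l,\bigvee_i m_{li}\otimes t_i\bigr)\Bigr)
  \otimes(t\pw a).
\end{equation}
For $\V=\two$, it is the usual rule for writing a meet of joins as a join of meets.
Laws of a similar kind for \emph{complete} distributivity are studied in
\citep{BK21}. Every $\ftC X$ satisfies \eqref{eq:law}, since pointwise this is the
Yoneda lemma.

\begin{lemma}\label{lem:calculus}
  If $A$ satisfies \eqref{eq:law}, then every $E_a$ preserves finite weighted limits,
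  and $A$ is a distributive $\V$-lattice.
\end{lemma}
\begin{proof}
  By continuity, it suffices to consider a limit $F=\bigwedge_l w_l\pw F_l$ where
  $F_l=\bigvee_{j=1}^p m_{lj}\otimes\delta_{t^j}$. Put $b_j=t^j\pw a$ and
  $G(s)=\bigwedge_l\hom(w_l,\bigvee_j m_{lj}\otimes s_j)$. By \eqref{eq:law},
  \[
    \bigwedge_l w_l\pw E_a(F_l)=\bigvee_{s\in\V^p}G(s)\otimes(s\pw b).
  \]
  Given $s$, let $t=\bigvee_j s_j\otimes t^j$. Then $s\pw b=t\pw a$, and
  $G(s)\le F(t)$ because $s_j\le\delta_{t^j}(t)$. Hence
  $\bigwedge_l w_l\pw E_a(F_l)\le E_a(F)$, and the opposite inequality holds for
  every $\V$-functor.

  Every finite subset of $A$ lies in the image of some $E_a$, which gives (D1). If
  $w\ll v=A(c,\bigvee_i u_i\otimes a_i)$, then $c\le E_a(F)$ for
  $F=v\pw\bigvee_i u_i\otimes\pi_i$. We obtain (D2) by applying $E_a$ to the cover of
  $F$ which (D2) provides in $\calF_n$.
\end{proof}

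\begin{lemma}\label{lem:nakayama}
  Assume that $\bot$ and $k$ are the only idempotents of $\V$, and that $A$ satisfies
  \eqref{eq:law}. If $h(a_1)\le h(a_2)$ for all $h\in\Spec A$, then $a_1\le a_2$.
\end{lemma}
\begin{proof}
  Let $a=(a_1,a_2)$ and $E=E_a$. For $F\in\calF_2$, the set $\{G\mid EF\le EG\}$ is
  compact and closed under finite infima, so it has a least element $\theta F$. Thus
  \[
    \theta F\le G\iff EF\le EG.
  \]
  It follows that $\theta F\le F$, $E\theta=E$ and $\theta\theta=\theta$. Since $E$
  preserves finite colimits and powers, $\theta$ preserves finite colimits; in
  particular, it is a $\V$-functor and hence continuous. The map
  $\theta(t,s)=\theta\delta_t(s)$ is therefore continuous on $\V^2\times\V^2$, and
  \begin{equation}\label{eq:theta}
    \theta F(s)=\bigvee_t F(t)\otimes\theta(t,s),\qquad
    \theta(t,s)\le[t,s],\qquad
    \theta(t,z)\otimes\theta(z,s)\le\theta(t,s).
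  \end{equation}

  We claim that $\theta(t,t)=k$ implies $t_1\le t_2$. In this case
  $E\delta_t=t\pw a$ lies outside the ideal generated by the directed set
  $\{EG\mid G(t)<k\}$, and this set contains $r\otimes\top$ for all $r<k$. Let $P$ be
  a prime filter containing $t\pw a$ and disjoint from this ideal. Then
  $t_i\le h_P(a_i)$. If $u\ll h_P(a_i)$, then $E(u\pw\pi_i)=u\pw a_i$ belongs to $P$,
  hence $\hom(u,t_i)=k$ and $u\le t_i$. So $t_i=h_P(a_i)$, and the claim follows from
  Proposition~\ref{prop:prime}.

  Fix $w\ll k$, and let $U$ be the open set $\{t\mid w\ll\hom(t_1,t_2)\}$. By the
  claim, $\theta(t,t)<k$ on the compact set $\V^2\setminus U$. By
  Lemma~\ref{lem:compact}(4), there are sets $W_1,\dots,W_p$ covering
  $\V^2\setminus U$ and some $r<k$ such that $\theta\le r$ on each $W_j\times W_j$.
  Put $G=\theta\pi_1$, and let $s\in\V^2$, $\ell\ge1$ and $N=p\ell$. Since
  $G=\theta G$, by \eqref{eq:theta} the element $G(s)$ is the supremum of all terms
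  \[
    \tau=G(t^0)\otimes\theta(t^0,t^1)\otimes\dots\otimes\theta(t^{N-1},t^N)
    \otimes\theta(t^N,s).
  \]
  If some $t^j$ lies in $U$, then
  \[
    w\otimes\tau\le w\otimes G(t^j)\otimes[t^j,s]
    \le w\otimes t^j_1\otimes[t^j,s]\le t^j_2\otimes[t^j,s]\le s_2.
  \]
  Otherwise $\ell+1$ of the points $t^0,\dots,t^N$ lie in the same set $W_j$, and
  $\tau\le r^{\ell}$ by transitivity of $\theta$. Hence
  $w\otimes G(s)\le s_2\vee r^{\ell}$ for all $\ell$. The element
  $\bigwedge_\ell r^{\ell}$ is idempotent and different from $k$, so it is $\bot$,
  and we get $w\otimes G(s)\le s_2$. As $w\ll k$ was arbitrary, $G\le\pi_2$, and
  therefore $a_1=EG\le a_2$.
\end{proof}

\begin{theorem}\label{thm:compact}
  For a value quantale $\V$ which is compact in its L-uniformity, the following
  assertions are equivalent.
  \begin{enumerate}[(i)]
  \item The only idempotents of $\V$ are $\bot$ and $k$.
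  \item $\Vc{DL}$ is the category of separated, Cauchy complete, finitely complete
    and finitely cocomplete $\V$-categories satisfying \eqref{eq:law}, with the
    $\V$-functors preserving finite weighted limits and colimits as morphisms.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main}, the objects and morphisms of $\Vc{DL}$ are, up to
  isomorphism, of the form $\ftC X$ and $\ftC f$, and these have the properties
  listed in (ii). Assume (i), and let $A$ have these properties. By
  Lemmas~\ref{lem:calculus} and \ref{lem:nakayama}, $A\longrightarrow\ftC\Spec A$
  reflects the order. Since it preserves copowers, it is fully faithful. Its image
  is dense and Cauchy complete, hence $A\simeq\ftC\Spec A$. Maps preserving finite
  weighted limits and colimits are homomorphisms, so (ii) follows.

  Let now $e\notin\{\bot,k\}$ be idempotent, and consider the closed
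  $\V$-subcategory $A=e\otimes\V$ of $\V$. The surjection
  $e\otimes-\colon\V\longrightarrow A$ has the inclusion as a left adjoint and
  $\hom(e,-)$ as a right adjoint. Hence $A$ has all weighted limits and colimits,
  and it inherits \eqref{eq:law} from $\V$. However, $e\otimes\top=\top$ in $A$, so
  $\Spec A$ is empty. Since $A$ has more than one element, it does not belong to
  $\Vc{DL}$.
\end{proof}

For the \L{}ukasiewicz quantale, Theorem~\ref{thm:compact} identifies the image of
the full embedding obtained in \citep[Section~3]{HN23}.

\section{Enriched Boolean spaces and Esakia spaces}
\label{sec:esakia}

It remains to treat complements and differences. Like powers, they will exist only
up to approximation.

\begin{assumption}
  In this section, the admissible quantale $\V$ is totally disconnected or
  path-connected.
\end{assumption}

In the first case every Priestley space is totally disconnected. So in both cases,
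for a closed subset $K$ of an open subset $U$ of a Priestley space $X$, there is a
\df{bump function}: a continuous map $X\longrightarrow\V$ which equals $k$ on a
neighbourhood of $K$ and $\bot$ outside $U$. For $M\subseteq X$, we put
$\downc M=\bigvee_{y\in M}X(-,y)$.

\begin{definition}
  A Priestley space $X$ is called \df{Boolean} whenever $X(x,y)=\bot$ for all
  $x\ne y$, and \df{Esakia} whenever $\downc U$ is lsc for every open $U\subseteq X$.
  A morphism $f\colon X\longrightarrow Y$ is an \df{Esakia morphism} whenever
  $Y(f(x),y)=\bigvee\{X(x,x')\mid f(x')=y\}$ for all $x,y$; equivalently,
  $(\downc M)f=\downc f^{-1}(M)$ for all $M\subseteq Y$.
\end{definition}

The full subcategory $\Vc{BooSp}$ of Boolean spaces is the category of classical
Boolean spaces if $\V$ is totally disconnected, and the category of all compact
Hausdorff spaces if $\V$ is path-connected. We write $\Vc{Esa}$ and $\Vc{EsaDist}$ for
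the categories of Esakia spaces with Esakia morphisms and with continuous
distributors.

In a $\V$-lattice, we write $a\prec b$ whenever $a\le_{k,w}b$ for some $w\ll k$, and
$(c,d)\lhd(c',d')$ whenever $c\prec c'$ and $d'\prec d$. Furthermore,
$c\smallsetminus d\le e$ stands for $c\sqsubseteq d\vee e$, and
$e\le c\smallsetminus d$ means that $e\le e'$ for all $e'$ with
$c\sqsubseteq d\vee e'$.

\begin{definition}
  An object of $\Vc{DL}$ is called
  \begin{enumerate}[(1)]
  \item \df{Boolean} whenever, for all $c\prec d$, there are $c'$ and $e$ with
    $c\sqsubseteq c'$, $c'\wedge e=\bot$ and $\top\sqsubseteq d\vee e$;
  \item \df{co-Heyting} whenever, for all $(c,d)\lhd(c',d')$, there is some $e$ with
    $c\smallsetminus d\le e\le c'\smallsetminus d'$.
  \end{enumerate}
  A homomorphism $T$ is \df{co-Heyting} whenever $e\le c\smallsetminus d$ and
  $(c,d)\lhd(c',d')$ imply $Te\le Tc'\smallsetminus Td'$.
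\end{definition}

For $\V=\two$, the relation $\prec$ is the order, and these are the usual notions.
We denote by $\Vc{BA}$ the full subcategory of $\Vc{DL}$ of Boolean objects. The
co-Heyting objects with the co-Heyting homomorphisms form $\Vc{HA}$ (a category, by
the proof of Theorem~\ref{thm:esakia}), and with all maps preserving finite colimits
they form $\Vc{FinSup}_{\mathrm{HA}}$.

For $c,d\in\ftC X$, we put $D(c,d)=Z(c)\setminus Z(d)$ and
$D^+(c,d)=Z(c)\setminus\intr Z(d)$.

\begin{lemma}\label{lem:esakia}
  For every Priestley space $X$, the following assertions hold in $\ftC X$.
  \begin{enumerate}[(1)]
  \item $a\prec b$ if and only if $Z(a)\subseteq\intr Z(b)$. Hence
    $(c,d)\lhd(c',d')$ implies $D^+(c,d)\subseteq\intr D(c',d')$.
  \item If $K$ is closed and disjoint from $Z(a)$, then $K$ is disjoint from $Z(a')$
    for some $a'\succ a$.
  \item For every open neighbourhood $U$ of $x$, there are
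    $(c_0,d_0)\lhd(c_1,d_1)\lhd(c_2,d_2)$ with $x\in D(c_0,d_0)$ and
    $D^+(c_2,d_2)\subseteq U$.
  \item $D^+(c,d)\subseteq\intr Z(e)\implies c\smallsetminus d\le e
    \implies\downc D(c,d)\le e$.
  \item $e\le\downc D(c,d)\implies e\le c\smallsetminus d
    \implies e\le\downc D^+(c,d)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) If $a\le_{k,w}b$ and $w\ll k$, then
  $Z(a)\subseteq\{a\gg w\}\subseteq Z(b)$ by Lemma~\ref{lem:key}(1). Conversely, if
  $Z(a)\subseteq\intr Z(b)$, then compactness gives $w\ll k$ with
  $\{a\ge w\}\subseteq\intr Z(b)$. By \eqref{eq:cover}, $b$ covers every
  $c\le w\pw a$.

  (2) By Lemma~\ref{lem:compact}(4), there are $u\ll v\ll k$ with
  $u\nleq\bigvee a(K)$. For $f$ as in (A2), we have
  $\{a\gg v\}\subseteq Z(fa)\subseteq\{a\ge u\}$, so we can take $a'=fa$.

  (3) Let $y\notin U$. Since $X$ is separated, by Lemma~\ref{lem:suff}(1) there is
  some $c\in N_x$ with $c(y)<k$ or some $d\in N_y$ with $d(x)<k$. By compactness of
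  $X\setminus U$, a finite infimum $c_0$ of such elements $c$ and a finite supremum
  $d_2$ of such elements $d$ satisfy $x\in D(c_0,d_2)$ and
  $D^+(c_0,d_2)\subseteq U$. Now apply (2) twice to $c_0$ with
  $K=X\setminus(U\cup\intr Z(d_2))$, and twice to $d_2$ with $K=\{x\}$.

  (4) This follows from \eqref{eq:cover} and $Z(d\vee e)=Z(d)\cup Z(e)$.

  (5) The first implication follows from (4). For the second one, let $u\lll e(x)$
  and assume that $u\nleq X(x,y)$ for all $y\in D^+(c,d)$. Choose $\chi_y\in N_y$ with
  $u\nleq\chi_y(x)$. A finite supremum $e'$ of such elements satisfies
  $D^+(c,d)\subseteq\intr Z(e')$. By (4) we get $e\le e'$, hence $u\lll e'(x)$, a
  contradiction.
\end{proof}

\begin{theorem}\label{thm:esakia}
  The equivalences of Theorem~\ref{thm:main} restrict to
  \begin{gather*}
    \Vc{BooSp}\sim\Vc{BA}^{\op},\qquad
    \Vc{Esa}\sim\Vc{HA}^{\op},\\
    \Vc{EsaDist}\sim\Vc{FinSup}_{\mathrm{HA}}^{\op}.
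  \end{gather*}
\end{theorem}
\begin{proof}
  The numbers (1)--(5) refer to Lemma~\ref{lem:esakia}.

  Let $X$ be Boolean, so that $\ftC X$ contains all continuous maps. Given
  $c\prec d$, choose an open set $W$ with
  $Z(c)\subseteq W\subseteq\overline W\subseteq\intr Z(d)$. Bump functions $c'$ for
  $Z(c)\subseteq W$ and $e$ for
  $X\setminus\intr Z(d)\subseteq X\setminus\overline W$ show that $\ftC X$ is Boolean.
  Conversely, let $\ftC X$ be Boolean and $x\ne y$, say with $X(y,x)<k$. By
  Lemma~\ref{lem:suff}(1) and (2), there are $c\prec d$ with $c(x)=k$ and $d(y)<k$.
  The corresponding elements $c'$ and $e$ satisfy $c'(x)=k=e(y)$. Therefore
  $X(y,x)\le c'(y)=\bot$ and $X(x,y)\le e(x)=\bot$.

  Let $X$ be Esakia and $(c,d)\lhd(c',d')$. Take a bump function $g$ for
  $D^+(c,d)\subseteq\intr D(c',d')$, and put
  \[
    e=\bigvee_{y\in X}X(-,y)\otimes g(y)=\bigvee_{u\in\V}u\otimes\downc\{g\gg u\}.
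  \]
  The first expression is usc and the second one is lsc, so $e\in\ftC X$. Since
  $g\le e\le\downc D(c',d')$, we get
  $c\smallsetminus d\le e\le c'\smallsetminus d'$ from (4) and (5). Conversely, let
  $\ftC X$ be co-Heyting, $U$ open and $x\in U$. Take pairs as in (3) and some $e$
  with $c_0\smallsetminus d_0\le e\le c_1\smallsetminus d_1$. Then
  $X(-,x)\le e\le\downc U$. Hence $\downc U$ is a supremum of continuous maps, and
  $X$ is Esakia.

  Finally, let $f\colon X\longrightarrow Y$ be a morphism of Priestley spaces, with
  $X$ and $Y$ Esakia. Assume that $f$ is an Esakia morphism, $e\le c\smallsetminus d$
  and $(c,d)\lhd(c',d')$. Then $e\le\downc D(c',d')$ by (5) and (1). Hence
  $ef\le\downc D(c'f,d'f)$, and $ef\le c'f\smallsetminus d'f$ by (5). Conversely,
  assume that $\ftC f$ is co-Heyting. For an open neighbourhood $U$ of $y\in Y$, take
  pairs as in (3) and some $e$ with
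  $c_0\smallsetminus d_0\le e\le c_1\smallsetminus d_1$. Then
  \[
    Y(f-,y)\le ef\le\downc D^+(c_2f,d_2f)
    \le\downc f^{-1}(D^+(c_2,d_2))\le\downc f^{-1}(\overline U).
  \]
  Taking the infimum over $U$, Lemma~\ref{lem:compact}(1) gives
  $Y(f-,y)\le\downc f^{-1}(y)$. The opposite inequality holds for every
  $\V$-functor.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Abbadini and Hofmann(2026)]{AH26}
M.~Abbadini and D.~Hofmann. The dual of separated metric compact Hausdorff spaces is
an infinitary variety of algebras. arXiv:2611.20113, 2026.

\bibitem[Abbadini and P\v{r}enosil(2025)]{AP25}
M.~Abbadini and A.~P\v{r}enosil. Duality for finitely valued algebras.
arXiv:2505.11490, 2025.

\bibitem[Balan and Kurz(2021)]{BK21}
A.~Balan and A.~Kurz. An equational approach to enriched distributivity.
arXiv:2112.13290, 2021.

\bibitem[Ben~Yaacov(2013)]{Ben13}
I.~Ben~Yaacov. Lipschitz functions on topometric spaces. \emph{J. Log. Anal.} 5,
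2013.

\bibitem[Cignoli et~al.(1991)]{CLP91}
R.~Cignoli, S.~Lafalce and A.~Petrovich. Remarks on Priestley duality for
distributive lattices. \emph{Order} 8:299--315, 1991.

\bibitem[Clark and Davey(1998)]{CD98}
D.~M. Clark and B.~A. Davey. \emph{Natural Dualities for the Working Algebraist}.
Cambridge University Press, 1998.

\bibitem[Edalat and Heckmann(1998)]{EH98}
A.~Edalat and R.~Heckmann. A computational model for metric spaces.
\emph{Theoret. Comput. Sci.} 193:53--73, 1998.

\bibitem[Esakia(1974)]{Esa74}
L.~Esakia. Topological Kripke models. \emph{Soviet Math. Dokl.} 15:147--151, 1974.

\bibitem[Flagg(1997)]{Fla97}
R.~C. Flagg. Quantales and continuity spaces. \emph{Algebra Universalis}
37:257--276, 1997.

\bibitem[Garner and Lack(2012)]{GL12}
R.~Garner and S.~Lack. Lex colimits. \emph{J. Pure Appl. Algebra} 216:1372--1396,
2012.

\bibitem[Gierz et~al.(2003)]{GHK03}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~W. Mislove and D.~S. Scott.
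\emph{Continuous Lattices and Domains}. Cambridge University Press, 2003.

\bibitem[Halmos(1956)]{Hal56}
P.~R. Halmos. Algebraic logic I. Monadic Boolean algebras. \emph{Compositio Math.}
12:217--249, 1956.

\bibitem[Hofmann(2014)]{Hof14}
D.~Hofmann. The enriched Vietoris monad on representable spaces.
\emph{J. Pure Appl. Algebra} 218:2274--2318, 2014.

\bibitem[Hofmann and Nora(2018)]{HN18}
D.~Hofmann and P.~Nora. Enriched Stone-type dualities. \emph{Adv. Math.}
330:307--360, 2018.

\bibitem[Hofmann and Nora(2023)]{HN23}
D.~Hofmann and P.~Nora. Duality theory for enriched Priestley spaces.
\emph{J. Pure Appl. Algebra} 227, 2023. arXiv:2009.02303.

\bibitem[Hofmann and Reis(2013)]{HR13}
D.~Hofmann and C.~D. Reis. Probabilistic metric spaces as enriched categories.
\emph{Fuzzy Sets and Systems} 210:1--21, 2013.

\bibitem[Hofmann and Reis(2018)]{HR18}
D.~Hofmann and C.~D. Reis. Convergence and quantale-enriched categories.
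\emph{Categ. Gen. Algebr. Struct. Appl.} 9:77--138, 2018.

\bibitem[Kaplansky(1947)]{Kap47}
I.~Kaplansky. Lattices of continuous functions. \emph{Bull. Amer. Math. Soc.}
53:617--623, 1947.

\bibitem[Lai and Zhang(2020)]{LZ20}
H.~Lai and D.~Zhang. Completely distributive enriched categories are not always
continuous. \emph{Theory Appl. Categ.} 35, 2020. arXiv:1908.01106.

\bibitem[Lawvere(1973)]{Law73}
F.~W. Lawvere. Metric spaces, generalized logic, and closed categories.
\emph{Rend. Sem. Mat. Fis. Milano} 43:135--166, 1973.

\bibitem[Matou\v{s}kov\'a(2000)]{Mat00}
E.~Matou\v{s}kov\'a. Extensions of continuous and Lipschitz functions.
\emph{Canad. Math. Bull.} 43:208--217, 2000.

\bibitem[Nachbin(1965)]{Nac65}
L.~Nachbin. \emph{Topology and Order}. Van Nostrand, 1965.

\bibitem[Nykyforchyn and Repov\v{s}(2010)]{NR10}
O.~Nykyforchyn and D.~Repov\v{s}. Inclusion hyperspaces and capacities on Tychonoff
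spaces: functors and monads. arXiv:1008.2926, 2010.

\bibitem[Poiger(2023)]{Poi23}
W.~Poiger. Natural dualities for varieties generated by finite positive MV-chains.
arXiv:2309.16998, 2023.

\bibitem[Poncet(2010)]{Pon10}
P.~Poncet. What is the role of continuity in continuous linear forms representation?
arXiv:1001.0158, 2010.

\bibitem[Priestley(1970)]{Pri70}
H.~A. Priestley. Representation of distributive lattices by means of ordered Stone
spaces. \emph{Bull. London Math. Soc.} 2:186--190, 1970.

\bibitem[Schweizer and Sklar(1983)]{SS83}
B.~Schweizer and A.~Sklar. \emph{Probabilistic Metric Spaces}. North-Holland, 1983.

\bibitem[Stone(1936)]{Sto36}
M.~H. Stone. The theory of representations for Boolean algebras.
\emph{Trans. Amer. Math. Soc.} 40:37--111, 1936.

\bibitem[Tholen(2009)]{Tho09}
W.~Tholen. Ordered topological structures. \emph{Topology Appl.} 156:2148--2157,
2009.

\end{thebibliography}

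\end{document}
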